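\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\parent}{\mathsf{parent}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\Z}{\mathbb{Z}}

\title{A Tight Tradeoff for 2-Hop Reachability Labeling in Sparse Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A 2-hop cover of a directed graph gives every node $u$ a set $\Out(u)$ of its descendants and a set $\In(u)$ of its ancestors, so that $u$ reaches $v$ exactly when $\Out(u)$ and $\In(v)$ intersect. We ask how small the out-sets can be made if the in-sets have at most $B$ elements, in which case a query takes $B$ table lookups.

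For digraphs with $n$ nodes and $\bigo(n)$ edges, we construct covers with out-sets of size $\bigo(n/\log^2 B)$, for any $2\le B\le n$. We show that this is optimal up to a constant factor, even for the average out-set, whenever $B\le n^{c/\log\log n}$ for a constant $c>0$. In particular, every sparse digraph has a 2-hop cover with $\bigo(n/\log^2 n)$ hubs per node, and a 2-transitive-closure spanner with $\bigo(n^2/\log^2 n)$ edges. To our knowledge, the best previous bound was $\bigo(n/\log n)$ hubs per node, inherited from distance labeling. The improvement is specific to reachability: in the same range of $B$, covers which preserve distances in unweighted digraphs need out-sets of size $\Omega(n/\log B)$.
\end{abstract}

\section{Introduction}

The 2-hop covers of Cohen, Halperin, Kaplan and Zwick~\cite{CHKZ} are a standard way of indexing the transitive closure of a directed graph $G=(V,E)$. We write $u\leadsto v$ if $G$ has a path from $u$ to $v$, possibly with no edges. A \emph{2-hop cover} assigns to each node two sets of \emph{hubs}, $\Out(u)\subseteq\{w: u\leadsto w\}$ and $\In(u)\subseteq\{w: w\leadsto u\}$, such that for all $u,v\in V$:
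\begin{equation}\label{eq:cover}
u\leadsto v \quad\Longleftrightarrow\quad \Out(u)\cap\In(v)\ne\emptyset .
\end{equation}
We call it a \emph{distance cover} if, whenever $u\leadsto v$, the intersection contains a node of a shortest path from $u$ to $v$. The cost of a query is governed by the smaller of the two sets: with $\Out(u)$ kept in a hash table, condition~\eqref{eq:cover} is tested in time $\bigo(|\In(v)|)$.

Dense graphs may need $\Omega(n)$ hubs per node, as a complete bipartite graph oriented from one side to the other shows. For sparse graphs much less is understood, and the upper bounds known to us do not distinguish reachability from distances. They rest on the observation that a node $v$ can afford to list everything within about $\log B$ steps of itself. It then suffices for $u$ to list one node out of every $\log B$ on each path leaving it, which gives out-sets of size $\bigo(n/\log B)$. Another classical idea, covering the graph by chains, also saves a single logarithmic factor at best when chains have logarithmic length.

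In this work we show that for reachability the two savings can be multiplied, and that nothing more can be gained as long as $B$ is not too large. This determines the tradeoff between the two sides of a cover, up to a constant factor, for all $B\le n^{c/\log\log n}$.

\subsection{Related Work}

\paragraph{Hub Sets in Sparse Graphs.}
Cohen et al.~\cite{CHKZ} gave a logarithmic approximation algorithm for the smallest cover, and raised the question of its worst-case size in terms of the numbers of nodes and edges. Distance labels of sublinear size for sparse graphs were first obtained by Alstrup et al.~\cite{ADKP}. Gawrychowski, Kosowski and Uzna\'nski~\cite{GKU} constructed distance covers with $\bigo(n/\log n)$ hubs per node, taking as hubs a ball around the node and a periodic family of its BFS layers with a well-chosen offset. Their argument is stated for undirected graphs, and carries over to digraphs. Kosowski, Uzna\'nski and Viennot~\cite{KUV} proved that distance covers of some sparse graphs need $n/2^{\bigo(\sqrt{\log n})}$ hubs per node, and related the problem to Ruzsa--Szemer\'edi graphs. Kopelowitz, Korin and Roditty~\cite{KKR} recently obtained lower bounds for hub labelings of weighted digraphs with $n^{1+1/k}$ edges.

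\paragraph{Reachability Indices.}
Chain covers have been used to compress the transitive closure since the work of Jagadish~\cite{Jag}: for each chain, a node only has to remember the first element that it can reach. Jin et al.~\cite{JXRF} combined chains with hubs, at the price of a third hop. Partial covers by few chains, which leave few uncovered nodes on any path, appear in the shortcut sets of Kogan and Parter~\cite{KP}. If labels may be arbitrary bit strings, then $n/4+o(n)$ bits suffice for general digraphs~\cite{DGJ}, and $\bigo(\log^2 n)$ bits suffice for planar ones~\cite{Tho}. Our results concern hub sets, not arbitrary labels.

\paragraph{Transitive-Closure Spanners.}
A 2-transitive-closure spanner of $G$ is a subgraph of its transitive closure in which every reachable pair is joined by a path of at most two edges~\cite{BGJRW}. Any 2-hop cover gives such a spanner, with one edge for each element of each hub set.

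\subsection{Our Results and Organization of the Paper}

Section~\ref{sec:prelim} fixes the notation and describes the partition into chains that we use. In Section~\ref{sec:upper} we prove that a digraph with at most $\Delta n$ edges has a 2-hop cover with in-sets of size at most $B$ and out-sets of size $\bigo(n/\log_\Delta^2 B)$, for $\Delta\le B\le n$. The construction is deterministic and takes polynomial time. It combines the chain representation of~\cite{Jag} with the balls and shifted layers of~\cite{GKU}. The new point is the length function in which balls and layers are measured. Moving along a chain is free, and leaving a chain costs as much as the chain has nodes. Under this length function, balls of radius $k^2$ have only $\Delta^{\bigo(k)}$ nodes, while the descendants of any node are spanned by a tree of total length at most $n$.

In Section~\ref{sec:lower} we prove the matching lower bound, and obtain our main result.

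\begin{theorem}\label{thm:main}
For every integer $\Delta\ge2$ there is a constant $c>0$ such that the following holds for all sufficiently large $n$ and all integers $B$ with $2\le B\le n^{c/\log\log n}$. Among 2-hop covers with in-sets of size at most $B$, the optimal size of the largest out-set, in the worst case over digraphs with $n$ nodes and at most $\Delta n$ edges, is $\Theta(n/\log^2 B)$. The same is true for the average size of an out-set.
\end{theorem}

A small change to the hard instance shows that distance covers need out-sets of size $\Omega(n/\log B)$ in the same range. Thus the known tradeoff for distances is optimal in digraphs, and is strictly worse than the one for reachability.

We remark on what is left open. The upper bound holds for all $B\le n$, but the lower bound does not extend to polynomial $B$. In particular, we do not determine the optimal size of covers in which both sets may be large. For that problem our contribution is the upper bound of $\bigo(n/\log^2 n)$ hubs per node.

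\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation and Conventions.}
Logarithms are binary unless a base is given, and $[k]=\{1,\dots,k\}$. Throughout, $\Delta\ge2$ and $B\ge1$ are integers. Every node is its own ancestor and descendant. In an acyclic digraph, a \emph{chain} is a sequence of distinct nodes $x_1\leadsto x_2\leadsto\dots\leadsto x_r$, whose consecutive elements need not be adjacent. We call $x_{i-1}$ the \emph{predecessor} of $x_i$ in this chain.

\paragraph{Partition into Chains.}
Let $G$ be acyclic and let $K$ be a positive integer. We partition the nodes greedily. If the remaining nodes contain a chain of size $K$, we remove one of exactly this size, and otherwise we remove a largest chain. Reachability always refers to the original graph. For a node $x$, let $\lambda(x)\le K$ be the size of the chain of the partition which contains $x$.

\begin{lemma}\label{lem:chains}
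For every $t<K$, any chain of $G$ contains at most $t$ nodes $x$ with $\lambda(x)\le t$.
\end{lemma}

\begin{proof}
The sizes of the removed chains are non-increasing. If none of them is at most $t$, there is nothing to prove. Otherwise, consider the first removal of a chain of size at most $t$. Just before it, the remaining nodes are exactly those with $\lambda(x)\le t$. Since $t<K$, the removed chain is a largest chain among them.
\end{proof}

\section{2-Hop Covers in Sparse Digraphs}\label{sec:upper}

\subsection{Acyclic Graphs of Bounded In-Degree}\label{sec:dag}

We first treat acyclic graphs in which all in-degrees are small.

\begin{theorem}\label{thm:dag}
Let $G$ be an acyclic digraph with $n$ nodes and in-degrees at most $\Delta$, and let $k\ge3$ be an integer. Then $G$ has a 2-hop cover such that $|\In(v)|\le\Delta^{14k}$ and $|\Out(v)|\le 1+n/k^2$ for all nodes $v$.
\end{theorem}

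Fix the partition of Section~\ref{sec:prelim} with $K=k^2$. We consider walks which go backwards in $G$ by steps of two kinds. A \emph{chain step} goes from $x$ to its predecessor in the partition, if it has one, and costs $0$. An \emph{edge step} goes from $x$ to an in-neighbor of $x$, and costs $\lambda(x)$. A walk is specified by its first node and its sequence of steps, including their kinds. It is \emph{light} if its total cost is less than $k^2$.

\paragraph{Definition of the Cover.}
We let $\In(v)$ be the set of the last nodes of all light walks starting at $v$.

To define $\Out(u)$, we build a tree rooted at $u$ on the set $X$ of descendants of $u$. Let $x\in X\setminus\{u\}$. If $x$ has a predecessor in the partition and this predecessor belongs to $X$, we take it as $\parent(x)$, reached by a chain step. Otherwise we call $x$ an \emph{entry}, and take as $\parent(x)$ any in-neighbor of $x$ in $X$, reached by an edge step. As $G$ is acyclic, following parents from any $x\in X$ leads to $u$. Let $\load(x)$ be the cost of this walk.

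For $\theta\in\{0,\dots,k^2-1\}$, let $L_u(\theta)$ consist of those $x\in X\setminus\{u\}$ for which the half-open interval $(\load(\parent(x)),\load(x)]$ contains an integer congruent to $\theta$ modulo $k^2$. We choose $\theta$ so as to minimize $|L_u(\theta)|$, and put
\[
\Out(u):=\{u\}\cup L_u(\theta).
\]

\paragraph{Correctness.}
All elements of $\In(v)$ are ancestors of $v$, and all elements of $\Out(u)$ are descendants of $u$. Suppose that $u\leadsto v$. Follow parents in the tree of $u$, starting at $v$, until the first node $h\in\Out(u)$. None of the nodes visited before $h$ belongs to $L_u(\theta)$. Their intervals partition $(\load(h),\load(v)]$, so this interval has no integer congruent to $\theta$ modulo $k^2$. Hence $\load(v)-\load(h)<k^2$. The walk from $v$ to $h$ is therefore light, and $h\in\Out(u)\cap\In(v)$.

\paragraph{Size of the Out-Sets.}
A node which is not an entry belongs to no set $L_u(\theta)$, and an entry $x$ belongs to exactly $\lambda(x)$ of them. The set $X$ meets each chain of the partition in a suffix, and only the first node of this suffix can be an entry. Consequently,
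\[
\sum_{\theta=0}^{k^2-1}|L_u(\theta)|=\sum_{x\text{ an entry}}\lambda(x)\le n,
\]
which gives $|\Out(u)|\le1+n/k^2$.

\paragraph{Size of the In-Sets.}
It remains to count light walks. We define a random walk which follows each of them with probability at least $\Delta^{-11k}$.

\begin{lemma}\label{lem:ball}
At most $\Delta^{14k}$ light walks start at any given node.
\end{lemma}

\begin{proof}
Call a node $x$ \emph{small} if $\lambda(x)\le2k$, and \emph{large} otherwise. Put
\[
p(x)=\begin{cases}1/2&\text{if $x$ is small,}\\ (k/\lambda(x))^2&\text{if $x$ is large.}\end{cases}
\]
At a node $x$, the random walk takes each available edge step with probability $p(x)/\Delta$, takes the chain step, if available, with probability $1-p(x)$, and stops with the remaining probability.

Fix a light walk. Its nodes, read in reverse, form a chain of $G$. By Lemma~\ref{lem:chains}, fewer than $k^2$ of them have $\lambda(x)<k^2$. From a node with $\lambda(x)=k^2$, a light walk can only take a chain step, so it then stays in one chain of the partition until it ends. Hence at most $k^2$ of its nodes have $\lambda(x)=k^2$, and it has fewer than $2k^2$ steps. We bound the product of the probabilities of its steps in three parts.

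\emph{Steps from small nodes.} Since $2k<k^2$, Lemma~\ref{lem:chains} shows that there are at most $2k$ such steps. Each has probability at least $1/(2\Delta)\ge\Delta^{-2}$. Their product is at least $\Delta^{-4k}$.

\emph{Edge steps from large nodes.} For such a step from $x$, let $y=\lambda(x)/k>2$. Since $y\le2^y$, its probability is $1/(\Delta y^2)\ge\Delta^{-1-2y}\ge\Delta^{-3y}$. The walk is light, so the values $y$ sum to less than $k$. The product is at least $\Delta^{-3k}$.

\emph{Chain steps from large nodes.} Sort the large nodes of the walk with $\lambda(x)<k^2$ by increasing $\lambda(x)$. By Lemma~\ref{lem:chains}, the $i$-th of them has $\lambda(x)\ge\max(i,2k)$. The nodes with $\lambda(x)=k^2$ have $p(x)=1/k^2$. Summing over all large nodes of the walk, we get
\[
\sum_x p(x)\le 1+\sum_{i\ge1}\frac{k^2}{\max(i,2k)^2}\le1+\frac k2+\frac k2\le2k .
\]
As $1-p\ge4^{-p}$ for $0\le p\le1/2$, the product is at least $4^{-2k}\ge\Delta^{-4k}$.

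Thus the random walk begins with the given light walk with probability at least $\Delta^{-11k}$. For distinct walks with the same number of steps, these events are disjoint. The number of light walks is therefore at most $2k^2\Delta^{11k}\le\Delta^{14k}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:dag}. The cover can be computed in polynomial time: the partition needs at most $n$ longest-path computations in acyclic graphs, and each set $\In(v)$ is found by one shortest-path computation.

\subsection{Digraphs of Bounded Average Degree}

Cycles and nodes of large in-degree are removed by standard reductions.

\begin{theorem}\label{thm:upper}
Let $G$ be a digraph with $n$ nodes and at most $\Delta n$ edges, let $B\le n$, and put $\kappa=\max(1,\log_\Delta B)$. A 2-hop cover of $G$ with in-sets of size at most $B$ and out-sets of size $\bigo(n/\kappa^2)$ can be computed in polynomial time.
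\end{theorem}

\begin{proof}
Let $k=\lfloor\kappa/14\rfloor$. If $k<3$, take $\In(v)=\{v\}$ and let $\Out(u)$ contain all descendants of $u$. Assume from now on that $k\ge3$.

Contract the strongly connected components of $G$. Replace each resulting node of in-degree $d>\Delta$ by a directed path with $\lceil d/(\Delta-1)\rceil$ nodes. Distribute the incoming edges along this path, at most $\Delta-1$ per node, and let all outgoing edges start at its last node. The new graph $G'$ is acyclic, has in-degrees at most $\Delta$, and has at most $n+\Delta n/(\Delta-1)\le3n$ nodes.

For a node $v$ of $G$, let $v'$ be the last node of the path which represents its component, or the contracted node itself if it was not replaced. For a node $x$ of $G'$, let $\psi(x)$ be a fixed node of the component from which $x$ arose. Then $u\leadsto v$ in $G$ implies $u'\leadsto v'$ in $G'$, and $x\leadsto y$ in $G'$ implies $\psi(x)\leadsto\psi(y)$ in $G$. Apply Theorem~\ref{thm:dag} to $G'$, and give $v$ the sets $\psi(\In(v'))$ and $\psi(\Out(v'))$. This is a 2-hop cover of $G$, with in-sets of size at most $\Delta^{14k}\le B$ and out-sets of size at most $1+3n/k^2=\bigo(n/\kappa^2)$.
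\end{proof}

Taking $B=\lfloor\sqrt n\rfloor$ makes the in-sets negligible, and we obtain the following.

\begin{corollary}
Every digraph with $n$ nodes and $\bigo(n)$ edges has a 2-hop cover with $\bigo(n/\log^2n)$ hubs per node, and a 2-transitive-closure spanner with $\bigo(n^2/\log^2 n)$ edges.
\end{corollary}

\section{Lower Bounds}\label{sec:lower}

We construct a graph with many pairs of nodes joined by a unique path. Every such path has two parts. A hub in the first part is of little use to the target, and a hub in the second part is of little use to the source. The graph is a product in which successive steps act on different coordinates, as in Hesse's lower bound for shortcuts~\cite{Hes}. Uniqueness of paths is enforced by a linear form with a small modulus, a device also used by Fischer et al.~\cite{FLNRRS} to construct large induced matchings.

\subsection{Reachability Covers}\label{sec:lower-reach}

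\begin{theorem}\label{thm:lower}
Let $k$ be a positive integer with $\Delta^k\ge2(k+1)B$, and let $n\ge6(k+1)^{k\Delta+1}$. There is an acyclic digraph with $n$ nodes and at most $\Delta n$ edges in which every 2-hop cover with in-sets of size at most $B$ satisfies
\[
\sum_u|\Out(u)|\ge\frac{n^2}{576\,(k+1)^2}.
\]
\end{theorem}

Put $D=k+1$, $Y=\Z_D^\Delta$ and $w=|Y|^k$. We note that $|Y|\ge2^\Delta\ge2\Delta$, and so $w\ge\Delta^k$. An element $x\in Y^k$ consists of blocks $x_1,\dots,x_k$, and $x_j[a]$ denotes coordinate $a$ of block $j$. Let $e_j(a)\in Y^k$ have a $1$ in this coordinate and zeros elsewhere. A \emph{type} is a sequence $\xi\in[\Delta]^k$. For a type $\xi$, define
\[
e(\xi)=\sum_{j=1}^ke_j(\xi_j)\in Y^k,\qquad \varphi_\xi(x)=\sum_{j=1}^kx_j[\xi_j]\in\Z_D .
\]
For types $\xi$ and $\eta$, the value $\varphi_\xi(e(\eta))$ is the number of positions in which they agree. The map $\varphi_\xi$ takes each value in $\Z_D$ exactly $w/D$ times.

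\paragraph{Definition of the Graph.}
A \emph{gadget} consists of a grid and a selector. The \emph{grid} has nodes $(j,x)$ for $0\le j\le k$ and $x\in Y^k$, and edges
\[
(j-1,x)\to(j,\,x+e_j(a))\qquad\text{for all }j\in[k],\ a\in[\Delta].
\]
The nodes $(k,z)$ are called \emph{sinks}.

The \emph{selector} has levels $0,\dots,k-1$. Level $i$ consists of all tuples
\[
\langle\xi_{i+1},\dots,\xi_k;\ x_1,\dots,x_i;\ t\rangle,
\]
with $\xi_j\in[\Delta]$, $x_j\in Y$ and $t\in\Z_D$. For such a node and each $y\in Y$, put $t'=t+y[\xi_{i+1}]$. If $i<k-1$, we add an edge to $\langle\xi_{i+2},\dots,\xi_k;\,x_1,\dots,x_i,y;\,t'\rangle$. If $i=k-1$ and $t'=0$, we add an edge to the grid node $(0,(x_1,\dots,x_{k-1},y))$. The \emph{root} of type $\xi$ is the node $\langle\xi;\,;0\rangle$ of level $0$. By construction, this root has exactly one path to $(0,x)$ if $\varphi_\xi(x)=0$, and has none otherwise.

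The graph consists of $R=\lfloor n/(6Dw)\rfloor\ge1$ disjoint gadgets and the following additional nodes. For each type $\xi$, there is a node $r_\xi$ with an edge to the root of type $\xi$ in every gadget. There are also $M=\lfloor RDw/\Delta^k\rfloor$ \emph{sources} of type $\xi$, each with a single edge to $r_\xi$. We will use the bounds
\begin{equation}\label{eq:RM}
Rw\ge\frac{n}{12D},\qquad M\Delta^k\ge\frac{RDw}{2}.
\end{equation}

\paragraph{Size of the Graph.}
Level $i$ of a selector has $\Delta^{k-i}|Y|^iD$ nodes. These numbers at least double from one level to the next, so a selector has at most $2\Delta Dw/|Y|\le Dw$ nodes. Each of them has out-degree at most $|Y|$, which gives at most $2\Delta Dw$ edges. A grid has $(k+1)w\le Dw$ nodes and at most $\Delta Dw$ edges. Counting also the edges from the nodes $r_\xi$, a gadget contributes at most $2Dw$ nodes and $4\Delta Dw$ edges. The whole graph has at most $4RDw\le n$ nodes and $5\Delta RDw\le\Delta n$ edges. We add isolated nodes to make the number of nodes exactly $n$.

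\paragraph{Critical Pairs.}
A source $u$ of type $\xi$ and a sink $(k,z)$ of any gadget form a \emph{critical pair} if $\varphi_\xi(z)=k$. The \emph{designated path} of this pair goes through $r_\xi$ and the selector to $(0,z-e(\xi))$, and then adds $e_1(\xi_1),\dots,e_k(\xi_k)$ in turn.

This is the only path between the two nodes. Indeed, any such path enters the grid at a node $(0,x)$ with $\varphi_\xi(x)=0$, and then adds $e(\eta)$ for some type $\eta$. Hence $\varphi_\xi(e(\eta))=k$ in $\Z_D$. Since $D>k$, the types $\xi$ and $\eta$ agree in all positions, which determines the path. It follows that in any 2-hop cover, the pair has a common hub on its designated path.

\begin{lemma}\label{lem:disjoint}
Designated paths have the following properties.
\begin{enumerate}
\item Two of them with the same source and different sinks share no grid node.
\item Two of them with the same sink, and with sources of different types, share no node outside the grid.
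\end{enumerate}
\end{lemma}

\begin{proof}
For a source of type $\xi$, a designated path through $(j,x)$ ends at $(k,\,x+\sum_{l>j}e_l(\xi_l))$ in the same gadget. This proves the first claim.

For the second claim, fix a sink $(k,z)$. We show that any node outside the grid on a designated path to this sink determines the type $\xi$. This is clear for sources and for the nodes $r_\xi$. A selector node of level $i$ lists $\xi_{i+1},\dots,\xi_k$ explicitly. It also lists the first $i$ blocks of $z-e(\xi)$, and these determine $\xi_1,\dots,\xi_i$.
\end{proof}

\paragraph{Counting the Hubs.}
Let $\rho=1/D$. Every source forms critical pairs with a $\rho$ fraction of the $Rw$ sinks, so the number of critical pairs is $P=\rho M\Delta^kRw$. For each of them, choose a common hub on its designated path.

By the second part of Lemma~\ref{lem:disjoint}, an element of the in-set of a sink which lies outside the grid is chosen for at most $M$ pairs with this sink. At most $BMRw$ pairs therefore have their hub outside the grid. Since $B\le\rho\Delta^k/2$, this is at most $P/2$. By the first part of the lemma, every remaining pair accounts for a different element of the out-set of its source. Using~\eqref{eq:RM}, we obtain
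\begin{equation}\label{eq:count}
\sum_u|\Out(u)|\ge\frac P2\ge\frac{\rho D\,(Rw)^2}{4}\ge\frac{\rho\,n^2}{576\,D}.
\end{equation}
Substituting $\rho=1/D$ proves Theorem~\ref{thm:lower}.\qed

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Theorem~\ref{thm:upper}. For the lower bound, let $k$ be the least positive integer with $\Delta^k\ge2(k+1)B$. Then $k=\bigo(\log B)$. If $B\le n^{c/\log\log n}$, then $\log\big(6(k+1)^{k\Delta+1}\big)=\bigo(c\Delta\log n)$. For a small enough $c$, this is at most $\log n$. Theorem~\ref{thm:lower} now shows that the average out-set has size $\Omega(n/\log^2B)$.
\end{proof}

\subsection{Distance Covers}

In the graph above, only a $1/D$ fraction of the source--sink pairs is critical. For distances we can make this fraction constant, by delaying the paths which the selector used to reject.

\begin{theorem}\label{thm:dist}
Let $k$ be a positive integer with $\Delta^k\ge4B$, and let $n\ge6(2k)^{k\Delta+1}$. There is an unweighted acyclic digraph with $n$ nodes and at most $\Delta n$ edges in which every distance cover with in-sets of size at most $B$ satisfies $\sum_u|\Out(u)|\ge n^2/(2304k)$.
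\end{theorem}

\begin{proof}
Repeat the construction of Section~\ref{sec:lower-reach} with $D=2k$, and identify $\Z_D$ with $\{0,\dots,D-1\}$. In each gadget, and for each $x\in Y^k$, add a \emph{delay path}
\[
q(x,D-1)\to q(x,D-2)\to\dots\to q(x,0)=(0,x).
\]
Its new nodes are counted as lying outside the grid. At the last level of the selector we drop the requirement $t'=0$, and direct the edge for $y$ to $q((x_1,\dots,x_{k-1},y),t')$. This adds at most $Dw$ nodes and $Dw$ edges to the earlier bounds for a gadget. The graph has at most $5RDw\le n$ nodes and $6\Delta RDw\le\Delta n$ edges before padding.

A source of type $\xi$ now has exactly one path to each node $(0,x)$, of length $k+2+\varphi_\xi(x)$. Declare it critical with the sink $(k,z)$ if $k\le\varphi_\xi(z)\le2k-1$, which holds for a fraction $\rho=1/2$ of the sinks. The paths of such a pair correspond to the types $\eta$, with $x=z-e(\eta)$. If $\xi$ and $\eta$ agree in $s$ positions, then $\varphi_\xi(x)=\varphi_\xi(z)-s$ as integers, because $s\le k\le\varphi_\xi(z)$. Hence $\eta=\xi$ gives the unique shortest path, and we take it as the designated path.

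Lemma~\ref{lem:disjoint} remains true, as a node of a delay path determines $z-e(\xi)$ and hence, for a fixed sink, the type $\xi$. Since $B\le\rho\Delta^k/2$, the counting argument applies unchanged, and~\eqref{eq:count} gives the claimed bound.
\end{proof}

For constant $\Delta$ and $2\le B\le n^{c/\log\log n}$, distance covers of sparse digraphs thus need out-sets of average size $\Omega(n/\log B)$. This matches the bound given by the method of~\cite{GKU}, and exceeds the optimum for reachability by a factor of order $\log B$.

\end{document}
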